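\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\e}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\overline{C}}
\newcommand{\bD}{\overline{D}}
\newcommand{\uq}{{\underline{q}}}
\newcommand{\uz}{{\underline{0}}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Nat}{\operatorname{Nat}}
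\newcommand{\bNat}{\overline{\operatorname{Nat}}}
\newcommand{\oc}[2]{[\begin{subarray}{c} #2 \\ #1 \end{subarray}]}
\newcommand{\io}{(\oc{m_1}{n_1},\oc{m_2}{n_2})}

\begin{document}

\title[Formal operations in Hochschild homology]{A short computation of the formal operations in Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl described the formal operations on the Hochschild complex of algebras over a prop with $\Ai$--multiplication. She showed that, up to quasi-isomorphism, they are the open-closed cobordisms in the case of open topological conformal field theories, and the Sullivan diagrams in the case of symmetric Frobenius algebras. We give a short combinatorial proof of these theorems, over the integers. The two computations follow from a single contraction, which erases the second Hochschild input when it directly follows the first along the boundary of a graph, and is zero otherwise.
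\end{abstract}

\maketitle

\section*{Introduction}

The more structure an algebra has, the more operations act on its Hochschild complex. Chains on moduli spaces of Riemann surfaces act when the algebra is an open topological conformal field theory \cite{Cos,KS,WW}, and Sullivan diagrams act when it is a symmetric Frobenius algebra \cite{TZ,WW}. In \cite{Wah}, Wahl proved that these constructions exhaust the \emph{formal} operations. The purpose of this paper is to give a simpler proof of her results, which we first recall.

\medskip

A \emph{prop with $\Ai$--multiplication} is a symmetric monoidal dg-category $\e$ whose objects are the natural numbers, together with a symmetric monoidal dg-functor $\Ai\to\e$ from the prop of $\Ai$--algebras which is the identity on objects. Every dg-functor $\Phi:\e\to\Ch$, monoidal or not, has iterated Hochschild complexes $C^{(n,m)}(\Phi)$. When $\Phi$ is given by an $\e$--algebra $A$, these are the complexes $C_*(A,A)^{\ot n}\ot A^{\ot m}$. The \emph{formal operations} are the transformations that are natural in all $\Phi$:
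$$\Nat_\e\io:=\Hom\big(C^{(n_1,m_1)},C^{(n_2,m_2)}\big).$$
When $\e$ has units, the reduced Hochschild complexes define a variant $\bNat_\e$. The following are Theorems 2.1, 3.1 and 3.8 of \cite{Wah}, which are Theorems A, B and C of the introduction there.

\begin{Th}[see Theorem~\ref{formal}]\label{A}
For every prop $\e$ with $\Ai$--multiplication,
$$\Nat_\e\io\cong\!\!\prod_{j_1,\dots,j_{n_1}\ge1}\ \bigoplus_{k_1,\dots,k_{n_2}\ge1}\!\!\e(j+m_1,k+m_2)[k-j+n_1-n_2],$$
where $j=\sum j_a$ and $k=\sum k_a$, and the differential on the right is made of the differential of $\e$ and the Hochschild and coHochschild differentials. If $\e$ has units, then $\bNat_\e\io$ has the corresponding reduced description, and is a deformation retract of $\Nat_\e\io$.
\end{Th}

Let $\OO$ be the open cobordism category, $\OC$ the open-closed cobordism category and $\SD$ the category of Sullivan diagrams, in the graph models of \cite{WW}. Algebras over $H_0(\OO)$ are symmetric Frobenius algebras.

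\begin{Th}[see Theorem~\ref{main}]\label{B}
The action of $\OC$ on Hochschild complexes gives split injective quasi-isomorphisms
$$\OC\io\hookrightarrow\bNat_\OO\io\hookrightarrow\Nat_\OO\io.$$
\end{Th}

\begin{Th}[see Theorem~\ref{main}]\label{C}
The action of $\SD$ on Hochschild complexes gives split injective quasi-isomorphisms
$$\SD\io\hookrightarrow\bNat_{H_0(\OO)}\io\hookrightarrow\Nat_{H_0(\OO)}\io.$$
\end{Th}

We prove Theorems~\ref{B} and \ref{C} together. Take $n_1=1$ to fix ideas. By Theorem~\ref{A}, a formal operation is a sequence whose $q$th term is a linear combination of graphs with distinguished leaves $p_0,\dots,p_q$. Set
$$h(G)=\begin{cases}G\text{ with a unit inserted at }p_1&\text{if $p_1$ is the next leaf after $p_0$,}\\0&\text{otherwise,}\end{cases}$$
where ``next'' refers to the boundary of the graph. On the homology of the graph complexes, $h$ contracts the coHochschild differential, except on graphs with $q=0$ and $p_0$ alone on its boundary cycle. These graphs are by definition the generators of $\OC$, or of $\SD$. The only geometric input is that the positions available to a leaf directly after $p_0$ form an interval.

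\medskip

The proof in \cite{Wah} first replaces each graph complex by a sum of tensor products of smaller graph complexes with modules of configurations of points in $1$--manifolds. This step uses mapping class groups for $\OC$, and a separate chain homotopy for $\SD$. It then applies a decomposition theorem for cosimplicial sets to the configurations, and concludes by a spectral sequence comparison and an induction on $n_1$. We need neither the replacement, nor mapping class groups, nor cosimplicial sets. A single lemma also takes the place of the two normalization theorems and the two homotopy invariance theorems used there. From \cite{WW} we take the categories $\OC$ and $\SD$ and their actions, without which the theorems cannot be stated. No result of \cite{Wah} is assumed.

Several ideas are nevertheless taken from earlier work. The isomorphism in Theorem~\ref{A} is Wahl's argument with representable functors, phrased as the Yoneda lemma. The filtration by the number of inputs is also hers, as is the insight that the answer is decided by the order of the leaves on the boundary, and leaves are already moved along the boundary in \cite[Lem.~3.9]{Wah}. The map $h$ does the work of the vanishing theorem for linearized cosimplicial sets in \cite[App.~A]{Wah}, which was suggested by Dwyer and has versions in \cite{Bou,Goo}. Our normalization lemma adapts the classical operator of Eilenberg and Mac~Lane \cite[VIII.6]{Mac}; see \cite{Laz} for its use on $\Ai$--cochains.

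A space-level form of Theorem~\ref{B} was proved by Barkan, Steinebrunner and Zhang \cite{BSZ} using $\infty$--categories, embedding calculus and arc complexes, and an $E_\infty$ analogue by Bianchi and Zhang \cite{BZ}. We stay with chain complexes and do not reprove those refinements.

\medskip

After fixing conventions in Section~\ref{conv}, we compare the reduced and unreduced Hochschild complexes in Section~\ref{hoch}. Theorem~\ref{A} is proved in Section~\ref{nat}. Section~\ref{comp} proves Theorems~\ref{B} and \ref{C}, and deduces the case of unital $\Ai$--algebras.

\setcounter{section}{-1}
\section{Conventions on dg-categories and signs}\label{conv}

We write $\Ch$ for the dg-category of chain complexes over $\Z$, and $\Fun(\e,\Ch)$ for the dg-category of dg-functors and natural transformations of all degrees. Products of graded modules are taken degreewise, and $V[n]_*=V_{*-n}$.

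For the purpose of signs, morphisms act on the right, as in \cite{Wah,WW}. Thus $x\ot f\mapsto x\cdot f$ is a chain map $\Phi(k)\ot\e(k,l)\to\Phi(l)$, and the differential of a linear map $\nu$ is
\begin{equation}\label{homdiff}
(d\nu)(v)=(-1)^{|v|}\big(d(\nu(v))-\nu(dv)\big).
\end{equation}
For a dg-functor $M:\e^{op}\to\Ch$, we write the action $\e(k,l)\ot M(l)\to M(k)$ as $f\ot y\mapsto y\circ f$. Products of operators are read from right to left.

\section{The Hochschild complex and its reduced version}\label{hoch}

Let $\e$ be a prop with $\Ai$--multiplication. The \emph{Hochschild complex} of a dg-functor $\Phi:\e\to\Ch$ is the dg-functor
$$C(\Phi)(m)=\bigoplus_{q\ge0}\Phi(q+1+m)\ot\ell_q,\qquad |\ell_q|=q,$$
with $\e$ acting on the last $m$ entries. We call $q$ the \emph{length}, and number the first $q+1$ entries from $0$ to $q$. The differential is
$$d(x\ot\ell_q)=dx\ot\ell_q+(-1)^{|x|}\sum_{r=1}^q x\cdot b_{q,r}\ot\ell_{q-r},$$
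where $b_{q,r}$ is the usual signed sum of the ways of applying $m_{r+1}$ to $r+1$ cyclically consecutive entries among $0,\dots,q$. The signs matter to us only for $r=1$, where
$$b_{q,1}=b=\sum_{i=0}^q(-1)^i\del_i.$$
Here $\del_i$ multiplies the entries $i$ and $i+1$ for $i<q$, and $\del_q$ multiplies the entries $q$ and $0$ and puts the result in position $0$.

We set $C^{(n,m)}(\Phi)=C^n(\Phi)(m)$. For $\uq=(q_1,\dots,q_n)$, write $|\uq|=\sum q_a$ and $\langle\uq\rangle=|\uq|+n+m$. Then
$$C^{(n,m)}(\Phi)=\bigoplus_{\uq}\Phi(\langle\uq\rangle)\ot\ell_\uq,\qquad \ell_\uq=\ell_{q_1}\ot\dots\ot\ell_{q_n},$$
where the entries come in $n$ \emph{blocks} of sizes $q_a+1$, followed by $m$ further entries. The differential is
$$d(x\ot\ell_\uq)=dx\ot\ell_\uq+(-1)^{|x|}\sum_{\uq'}x\cdot b_{\uq,\uq'}\ot\ell_{\uq'}.$$
In this sum $\uq'$ is obtained from $\uq$ by lowering one $q_a$ by some $r\ge1$, and $b_{\uq,\uq'}$ is $\pm b_{q_a,r}$ applied to the $a$th block. For $r=1$ the sign is
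$$\varepsilon_a=(-1)^{q_1+\dots+q_{a-1}}.$$

\medskip

We say that $\e$ \emph{has units} if the functor $\Ai\to\e$ is extended to the prop $\Ai^+$ of strictly unital $\Ai$--algebras. On length $q$, let $\s_k$ insert the unit after the entry $k$ if $k\le q$, and put $\s_k=0$ if $k>q$. For $k\le q$ we have
\begin{equation}\label{simp}
\del_i\s_k=\begin{cases}\s_{k-1}\del_i&i<k\\ 1&i=k,\,k+1\\ \s_k\del_{i-1}&i>k+1,\end{cases}
\end{equation}
and moreover $\s_k\s_j=\s_j\s_{k-1}$ for $j<k$. These identities do not require $m_2$ to be associative.

Let $U_k\subset C(\Phi)(m)$ be the sum of the images of $\s_0,\dots,\s_k$, with $U_{-1}=0$, and let $U=\bigcup_kU_k$. By the identities, each $U_k$ is preserved by $b$ and by $\s_{k+1}$. As the higher multiplications vanish on the unit, $U$ is a subcomplex. The \emph{reduced Hochschild complex} is $\bC(\Phi)(m)=C(\Phi)(m)/U$, and we set $\bC^{(n,m)}(\Phi)=\bC^n(\Phi)(m)$.

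\begin{lem}\label{norm}
Suppose that $\e$ has units. The projection $\pr:C^{(n,m)}\to\bC^{(n,m)}$ has a natural section $\iota$ such that $\iota\,\pr$ is naturally chain homotopic to the identity.
\end{lem}

\begin{proof}
It is enough to prove this for the dg-endofunctors $C$ and $\bC$ of $\Fun(\e,\Ch)$, since natural deformation retractions of such functors can be composed. Define
$$t_k(x\ot\ell_q)=(-1)^{|x|+k}\,x\cdot\s_k\ot\ell_{q+1},\qquad f_k=1-dt_k-t_kd.$$
Then $f_k$ is a chain map which preserves $U$ and is the identity on lengths less than $k$. As $t_k$ anticommutes with the differential of $\Phi$, the map $f_k$ does not increase length, and its length-preserving part is $1-(-1)^k(b\s_k+\s_kb)$.

This part takes $U_k$ into $U_{k-1}$. Indeed, it preserves $U_{k-1}$, and for $x$ in the image of $\s_k$, the identities \eqref{simp} give
$$(b\s_k+\s_kb)x\equiv\sum_{i\le k}(-1)^i\s_k\del_ix\equiv(-1)^kx\pmod{U_{k-1}}.$$
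Hence the chain map $g=f_0f_1f_2\cdots$, a finite product on each length, strictly lowers length on $U$. Also
$$1-g=dt+td\qquad\text{for}\qquad t=\sum_{k\ge0}f_0\cdots f_{k-1}t_k,$$
and $t$ takes values in $U$. So $T=\sum_{N\ge0}g^Nt$ is a finite sum on each length. The map $dT+Td=\sum_Ng^N(1-g)$ takes values in $U$ and is the identity on $U$. Therefore $1-dT-Td=\iota\,\pr$ for a chain map $\iota$ with $\pr\,\iota=1$.

All these maps are built from morphisms of $\Ai^+$ acting on the Hochschild entries, so they are natural in $\Phi$ and in $m$.
\end{proof}

\section{Formal operations as a coHochschild complex}\label{nat}

The \emph{$n$--fold coHochschild complex} of a dg-functor $M:\e^{op}\to\Ch$ at $m$ is
$$D^nM(m)=\prod_\uq M(\langle\uq\rangle)[-|\uq|],$$
with differential
\begin{equation}\label{codiff}
(d\nu)_\uq=(-1)^{|\uq|}\Big(d(\nu_\uq)-\sum_{\uq'}\nu_{\uq'}\circ b_{\uq,\uq'}\Big).
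\end{equation}
If $\e$ has units, $\bD^nM(m)$ consists of the $\nu$ such that $\nu_\uq\circ\s=0$ for all $\uq$ and every $\s$ which is a $\s_k$ applied to one of the $n$ blocks.

\begin{thm}\label{formal}
Let $\e$ be a prop with $\Ai$--multiplication. Then
$$\Nat_\e\io\cong D^{n_1}M(m_1)\quad\text{for}\quad M(k)=C^{(n_2,m_2)}(\e(k,-)).$$
If $\e$ has units, then
$$\bNat_\e\io\cong\bD^{n_1}M(m_1)\quad\text{for}\quad M(k)=\bC^{(n_2,m_2)}(\e(k,-)),$$
and this complex is a deformation retract of $\Nat_\e\io$.
\end{thm}

Writing out $M$ and putting $j_a=q_a+1$ gives the formula in Theorem~\ref{A}. The isomorphisms do not depend on the target being a Hochschild complex:

\begin{lem}\label{yoneda}
Let $F:\Fun(\e,\Ch)\to\Ch$ be a dg-functor and let $M(k)=F(\e(k,-))$. Setting $\nu_\uq=\nu(\id_{\langle\uq\rangle}\ot\ell_\uq)$ defines an isomorphism of chain complexes
$$\Hom(C^{(n,m)},F)\cong D^nM(m).$$
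If $\e$ has units, it takes the subcomplex $\Hom(\bC^{(n,m)},F)$ onto $\bD^nM(m)$.
\end{lem}

\begin{proof}
Apart from its differential, $C^{(n,m)}$ is the direct sum over $\uq$ of the evaluation functors $\Phi\mapsto\Phi(\langle\uq\rangle)$, shifted by $|\uq|$. By the Yoneda lemma, evaluation at $k$ is represented by $\e(k,-)$. By the Yoneda lemma again, the natural transformations from it to $F$ form the graded module $M(k)$. So the map is bijective.

Naturality gives $\nu(f\ot\ell_\uq)=\nu_\uq\circ f$ for every morphism $f$ of $\e$ with target $\langle\uq\rangle$. Since $d(\id\ot\ell_\uq)=\sum b_{\uq,\uq'}\ot\ell_{\uq'}$, formula \eqref{homdiff} becomes \eqref{codiff}. Finally, the natural transformation $x\mapsto\nu(x\cdot\s\ot\ell_\uq)$ corresponds to the element $\nu_\uq\circ\s$. So $\nu$ factors through $\bC^{(n,m)}$ exactly when all these elements vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
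Apply Lemma~\ref{yoneda} to $F=C^{(n_2,m_2)}$ and to $F=\bC^{(n_2,m_2)}$. By Lemma~\ref{norm}, the inclusion $\nu\mapsto\iota\,\nu\,\pr$ and the retraction $\nu\mapsto\pr\,\nu\,\iota$ exhibit $\bNat_\e\io$ as a deformation retract of $\Nat_\e\io$.
\end{proof}

\section{Computations of the formal operations}\label{comp}

\subsection{Graphs and Sullivan diagrams}

We recall the complexes of \cite[Sec.~2]{WW}. A \emph{black and white graph} is a fat graph with black vertices of valence at least $3$ and numbered white vertices of valence at least $1$. Each white vertex has a \emph{start} half-edge. Leaves are labeled, except that a start half-edge may be an unlabeled leaf, which stands for a unit. There may also be components without vertices: a leaf labeled at one end, a leaf labeled at both ends, or a circle. The degree of a graph is
$$\sum_{v\text{ black}}(|v|-3)+\sum_{v\text{ white}}(|v|-1).$$

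The graph complex is generated by isomorphism classes of oriented graphs, with reversal of the orientation acting as $-1$. Its differential is the signed sum of the \emph{blow-ups}. A black vertex blows up into two black vertices joined by an edge. At a white vertex, a run of at least two cyclically consecutive half-edges moves to a new black vertex, joined to the white one by a new edge. This edge becomes the start if the run contained the start. An unlabeled leaf that moves to a black vertex is erased together with that vertex if the vertex is trivalent, and otherwise the term is zero. The complex $\OO(k,l)$ is that of graphs with $k+l$ labeled leaves and no white vertices.

In a \emph{Sullivan diagram}, only the topological type of the complement of the white vertices is remembered. By \cite[Lem.~6.6]{WW}, the complex of Sullivan diagrams has the following basis. A generator consists of white vertices as above and the topological type of an open cobordism $\Sigma$, with one boundary interval for each labeled leaf and one for each half-edge at a white vertex. No component of $\Sigma$ may be a disc whose only interval is a non-start half-edge. The degree is $\sum_{v}(|v|-1)$, summed over the white vertices. The differential is the signed sum of the ways of multiplying two consecutive half-edges at a white vertex by $m_2$.

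\medskip

In both settings the labeled leaves lie on \emph{boundary cycles}. We say that a labeled leaf $p$ \emph{follows} a labeled leaf $\lambda$ if $p$ is the next labeled leaf after $\lambda$ on its boundary cycle. The cycles are directed so that the second input of $m_2$ follows the first. A leaf is \emph{alone} if it follows itself. The differential does not change which leaf follows which, so any condition phrased in these terms defines a direct summand of the complex.

From now on $(\e,\X)$ denotes either $(\OO,\OC)$ or $(H_0(\OO),\SD)$. The complex $\X\io$ is spanned by the graphs, respectively the Sullivan diagrams, with $n_2$ white vertices and $n_1+m_1+m_2$ labeled leaves of which the first $n_1$ are alone. In particular it is a direct summand of $\X(\oc{n_1+m_1}{0},\oc{m_2}{n_2})$. The action of $\X$ is given by the following result.

\begin{prop}[{\cite[Lem.~6.1, Lem.~6.6 and Cor.~5.12]{WW}}]\label{WW}\leavevmode
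\begin{enumerate}
\item Cutting around the white vertices gives an isomorphism, natural in $k\in\e^{op}$,
$$\X(\oc{k}{0},\oc{m_2}{n_2})\cong\bC^{(n_2,m_2)}(\e(k,-)).$$
\item Composition in $\X$ defines a dg-functor $J:\X\to\bNat_\e$ with
$$J(G)_\uq=G\circ(\ell_\uq+\id_{m_1}).$$
Here $\ell_\uq$ is read as the graph consisting of $n_1$ white vertices, the $a$th of which carries $q_a+1$ leaves.
\end{enumerate}
\end{prop}

The composite in (2) deletes the white vertices of $\ell_\uq$, identifies the start leaf of the $a$th one with the $a$th leaf of $G$, and distributes the other $q_a$ leaves along the boundary cycle of that leaf. We only use the case $\uq=\uz$, where there is nothing to distribute:
\begin{equation}\label{Jzero}
J(G)_\uz=\pm G\quad\text{for each generator }G.
\end{equation}

\subsection{Open field theories and Frobenius algebras}

Together with the last assertion of Theorem~\ref{formal}, the following gives Theorems~\ref{B} and \ref{C}.

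\begin{thm}\label{main}
For $(\e,\X)=(\OO,\OC)$ or $(H_0(\OO),\SD)$, the map
$$J:\X\io\longrightarrow\bNat_\e\io$$
is a split injective quasi-isomorphism for all $m_1,n_1,m_2,n_2\ge0$.
\end{thm}

All the geometry in the proof is contained in the first lemma.

\begin{lem}\label{double}
Let $Y$ be the complex of black and white graphs, or of Sullivan diagrams, with a given number of white vertices and a given set of leaf labels, one of which is $\lambda$. Let $Y^+$ be the complex with one more label $p$, spanned by the generators in which $p$ follows $\lambda$. Gluing $m_2$ to the leaf $\lambda$, with inputs labeled $\lambda$ and $p$, is a quasi-isomorphism $Y\to Y^+$.
\end{lem}

\begin{proof}
We treat graphs first. Erasing $p$ turns a generator $\Gamma$ of $Y^+$ into a generator $\overline\Gamma$ of $Y$, in one of two ways.
\begin{itemize}
\item Suppose $p$ is attached to a black vertex of valence at least $4$, or is a non-start half-edge of a white vertex. We delete $p$ and say that it sits \emph{in a corner}. The degree drops by one.
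\item Otherwise $p$ sits \emph{on a side}. If it is attached to a trivalent black vertex, we delete it and smooth out the vertex. If it is a start half-edge, or one end of a doubly labeled leaf, we delete its label. The degree is unchanged.
\end{itemize}

Conversely, fix a generator $G$ of $Y$ and walk along its boundary from $\lambda$ to the next labeled leaf, possibly $\lambda$ again. The walk passes alternately along sides $\alpha_i$ of edges or leaves and through corners $\gamma_i$ of vertices:
$$\alpha_0,\ \gamma_1,\ \alpha_1,\ \dots,\ \gamma_k,\ \alpha_k.$$
The way around an unlabeled leaf counts as a single side, and so does the way around a component which is a singly labeled leaf. Placing $p$ on such a side means labeling the free end. The generators $\Gamma$ with $\overline\Gamma=G$ are the graphs $G(\alpha_i)$ and $G(\gamma_i)$ obtained by placing $p$ at these positions. An automorphism of $G$ fixes the component of $\lambda$ pointwise, so these graphs are pairwise non-isomorphic and have the same automorphisms as $G$. The map in the statement is $G\mapsto\pm G(\alpha_0)$.

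Filter $Y$ by degree and $Y^+$ by $\deg\overline\Gamma$. Since $\deg\Gamma-\deg\overline\Gamma$ is $0$ or $1$, every term of $d\Gamma$ has lower filtration than $\Gamma$, except those in which $p$ moves from a corner to a side. These come from the two blow-ups that split off $p$ together with one of its two neighboring half-edges. (If that neighbor is an unlabeled leaf, $p$ takes its place.) Hence the differential of the associated graded complex is
\begin{equation}\label{interval}
dG(\gamma_i)=\pm G(\alpha_{i-1})\pm G(\alpha_i),\qquad dG(\alpha_i)=0.
\end{equation}
The summand belonging to $G$ is thus the cellular complex of a subdivided interval, with coefficients in the cyclic group generated by $G$, and our map is the inclusion of an endpoint. So the map is a quasi-isomorphism on associated graded complexes. The filtrations are finite in each degree, and the claim follows.

For Sullivan diagrams, the corners are those of the white vertices and the sides are the free boundary arcs of $\Sigma$. The leaf $p$ sits in a corner if its component of $\Sigma$ is a strip joining it to a non-start half-edge; we erase it by deleting the strip and the half-edge. Otherwise we erase $p$ by making its interval part of the free boundary. This creates no forbidden disc, and as $p$ is not alone, the interval becomes part of a side. The walk from $\lambda$ again alternates between sides and corners. The diagrams $G(\alpha_i)$ and $G(\gamma_i)$ are distinct, because a side or corner is determined by the leaf or half-edge at which it begins. Multiplying the half-edge of $p$ with its two neighbors gives \eqref{interval}, and the rest of the argument is unchanged.
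\end{proof}

Fix $m_1,n_1,m_2,n_2$, and write $n=n_1$, $m=m_1$ and
$$M(k)=\X(\oc{k}{0},\oc{m_2}{n_2}),\qquad M_\uq=M(\langle\uq\rangle).$$
Consider the $a$th block. Put $q=q_a$ and call its leaves $p_0,\dots,p_q$. We have the following chain maps defined on $M_\uq$.
\begin{itemize}
\item For $0\le i\le q+1$, precomposition $\del^i$ with $\del_i$, which raises $q$ by one. For $i\le q$ it creates a leaf $p_{i+1}$ directly after $p_i$ and renumbers the later leaves. For $i=q+1$ it creates a leaf $p_{q+1}$ directly before $p_0$.
\item For $q\ge1$, precomposition $\s^0$ with $\s_0$, which inserts a unit at $p_1$ and lowers $q$ by one.
\item For $q\ge1$, the projection $\pi$ onto the generators in which $p_1$ follows $p_0$.
\item For $q=0$, the projection $e_a$ onto the generators in which $p_0$ is alone. For $q\ge1$ we put $e_a=0$.
\end{itemize}
Define
$$\delta_a=\sum_{i=0}^{q+1}(-1)^i\del^i,\qquad h_a=\begin{cases}\s^0\pi&q\ge1\\0&q=0.\end{cases}$$

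\begin{lem}\label{contract}
On $H_*(M_\uq)$ we have $h_a\delta_a+\delta_ah_a=1-e_a$, and $h_a\delta_{a'}=\delta_{a'}h_a$ for $a'\ne a$.
\end{lem}

\begin{proof}
The identities \eqref{simp} give
$$\s^0\del^0=\s^0\del^1=1,\qquad \s^0\del^i=\del^{i-1}\s^0\quad(i\ge2).$$
From the position of the new leaf we read off
$$\pi\del^0=\del^0,\qquad \pi\del^i=\del^i\pi\quad(q\ge1,\ i\ge1),\qquad \pi\del^1=\del^1e_a\quad(q=0).$$
The last identity says that a leaf created directly before $p_0$ also follows $p_0$ exactly when $p_0$ was alone. By Lemma~\ref{double}, $\del^0$ is a quasi-isomorphism onto the summand defined by $\pi$. Its left inverse $\s^0$ is therefore a two-sided inverse in homology, so that $\del^0h_a=\pi$ on $H_*(M_\uq)$ for $q\ge1$.

For $q\ge1$ we conclude that, in homology,
$$h_a\del^0=1,\qquad h_a\del^1=\pi=\del^0h_a,\qquad h_a\del^i=\del^{i-1}h_a\quad(2\le i\le q+1).$$
The alternating sum of these is $h_a\delta_a=1-\delta_ah_a$. For $q=0$ we have $h_a\del^0=1$ and $h_a\del^1=e_a$. This proves the first formula.

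Doubling a leaf of another block commutes with $\s^0$, and does not affect whether $p_1$ follows $p_0$. This proves the second.
\end{proof}

To pass from homology back to chains, we use a standard fact.

\begin{lem}\label{stair}
Let $K=\prod_{j\ge0}K^j$ be a chain complex with differential $d=d_0+d_1+\cdots$, where $d_r$ takes $K^j$ to $K^{j+r}$. If the sequence
$$0\to H_*(K^0,d_0)\to H_*(K^1,d_0)\to\cdots$$
induced by $d_1$ is exact, then $K$ is acyclic.
\end{lem}

\begin{proof}
Let $z$ be a cycle whose components below $j$ vanish. Then $d_0z_j=0$ and $d_1z_j=-d_0z_{j+1}$. By exactness, $z_j=d_1y+d_0w$ for some $w\in K^j$ and some $d_0$--cycle $y\in K^{j-1}$, where $K^{-1}=0$. The components of $z-d(y+w)$ below $j+1$ then vanish. On repeating this, each factor receives at most two corrections. The corrections therefore add up to an element of $K$ with boundary $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
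By Lemma~\ref{yoneda} and Proposition~\ref{WW}(1), we have
$$\bNat_\e\io\subset\Hom(C^{(n,m)},\bC^{(n_2,m_2)})\cong D^nM(m).$$
The inclusion is precomposition with $\pr$, so it is a homotopy equivalence by Lemma~\ref{norm}.

The product $e=e_1\cdots e_n$ vanishes on $M_\uq$ for $\uq\ne\uz$, and projects $M_\uz$ onto its summand $\X\io$. By \eqref{codiff}, we get a surjective chain map
$$\rho:D^nM(m)\longrightarrow\X\io,\qquad\rho(\nu)=e(\nu_\uz).$$
By \eqref{Jzero}, $\rho J$ is an automorphism. So $J$ is split injective, and it remains to show that $K=\ker\rho$ is acyclic.

Group the factors of $D^nM(m)$ according to $j=|\uq|$, and let
$$H^j=\bigoplus_{|\uq|=j}H_*(M_\uq).$$
By \eqref{codiff}, $d_0$ is the differential of $M$ and $d_1$ is $\delta=\sum_a\varepsilon_a\delta_a$, in each case up to a sign depending only on $j$. In particular $(H^\bullet,\delta)$ is a cochain complex. For $a'\neq a$, the signs $\varepsilon$ make $\varepsilon_ah_a$ anticommute with $\varepsilon_{a'}\delta_{a'}$. Lemma~\ref{contract} therefore gives
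$$\delta\,(\varepsilon_ah_a)+(\varepsilon_ah_a)\,\delta=1-e_a\qquad\text{on }H^\bullet.$$
Thus each $e_a$ is a self-map of the complex $(H^\bullet,\delta)$ homotopic to the identity, and hence so is the idempotent $e$. It follows that the summand $(1-e)H^\bullet$ is exact. This summand is the sequence $H_*(K^\bullet,d_0)$ of Lemma~\ref{stair}, so $K$ is acyclic.
\end{proof}

\subsection{Unital $\Ai$--algebras}

We finish by recovering \cite[Thm~3.7]{Wah}. Let $\mathcal{A}nn\io$ be the summand of $\OC\io$ defined by the following condition. Once all incoming boundary is declared free, the underlying surface is a union of discs with one outgoing interval each and annuli with one outgoing circle each. By \cite[Prop.~6.12]{WW}, the isomorphism of Proposition~\ref{WW}(1) identifies $\mathcal{A}nn(\oc{k}{0},\oc{m_2}{n_2})$ with $\bC^{(n_2,m_2)}(\Ai^+(k,-))$.

\begin{cor}
The map $J$ restricts to a split injective quasi-isomorphism
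$$\mathcal{A}nn\io\longrightarrow\bNat_{\Ai^+}\io.$$
\end{cor}

\begin{proof}
The condition is not affected by adding or erasing incoming leaves. It therefore splits $M$, as a functor on $(\Ai^+)^{op}$, into the graphs that satisfy it and those that do not, and $J$ respects this splitting. By Theorem~\ref{formal}, the map in the statement is a direct summand of the map in Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

\bibitem{BZ} A.~Bianchi and A.~Y.~Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem{Bou} A.~K.~Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 109 (1987), 361--394.

\bibitem{Cos} K.~Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. 210 (2007), 165--214.

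\bibitem{Goo} T.~G.~Goodwillie, \emph{A remark on the homology of cosimplicial spaces}, J. Pure Appl. Algebra 127 (1998), 167--175.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in: Homological mirror symmetry, Lecture Notes in Phys. 757, Springer, 2009, 153--219.

\bibitem{Laz} A.~Lazarev, \emph{Hochschild cohomology and moduli spaces of strongly homotopy associative algebras}, Homology Homotopy Appl. 5 (2003), 73--100.

\bibitem{Mac} S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem{TZ} T.~Tradler and M.~Zeinalian, \emph{On the cyclic Deligne conjecture}, J. Pure Appl. Algebra 204 (2006), 280--299.

\bibitem{Wah} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. 720 (2016), 81--127; arXiv:1212.6498.

\bibitem{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. 288 (2016), 240--307; arXiv:1110.0651.

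\end{thebibliography}

\end{document}
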